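# A short proof of homotopy invariance of K-theory for Cuntz–Nica–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher, Gillaspy and Sims proved that, for a homotopy of product systems over $\mathbb N^k$ with faithful compact left actions, evaluation induces isomorphisms on the K-theory of the Cuntz–Nica–Pimsner algebras. We give a short proof by showing directly that the kernel of evaluation has zero K-theory. For separable nuclear coefficients, the same argument shows that evaluation is a KK-equivalence, with no UCT hypothesis. An independent appendix shows that nuclearity cannot be dropped from the KK-statement.

## 1. The theorem

Square brackets around sets denote closed linear spans.

A nondegenerate *product system* $X$ over $\mathbb N^k$ with coefficient algebra $B$ consists of Hilbert $B$-modules $X_p$ with left actions $\phi_p\colon B\to\mathcal L(X_p)$, where $X_0=B$. It carries an associative bilinear multiplication that extends the module actions and satisfies
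$$[X_pX_q]=X_{p+q},\qquad \langle xy,x'y'\rangle=\langle y,\langle x,x'\rangle y'\rangle\quad(x,x'\in X_p,\ y,y'\in X_q).$$
Call $X$ *regular* if every $\phi_p$ is injective with range in $\mathcal K(X_p)$. We write $\mathcal{NO}_X$ for the Cuntz–Nica–Pimsner algebra.

A *homotopy* is a nondegenerate product system with $B=C([0,1],A)$ such that $fx=xf$ for all $f\in C[0,1]$ and $x\in X_p$. Its fibre at $t$ consists of the Hilbert $A$-modules $X_p^t=X_p/[X_pI]$, where $I=\{b\in B:b(t)=0\}$. We write $x\mapsto x^t$ for the quotient maps.

**Theorem A.** *Let $A$ be any C\*-algebra, let $X$ be a regular homotopy over $\mathbb N^k$ with coefficient algebra $C([0,1],A)$, and let $t\in[0,1]$. Then $X^t$ is a regular product system, and $x\mapsto x^t$ induces a surjection $\varepsilon_t\colon\mathcal{NO}_X\to\mathcal{NO}_{X^t}$. Moreover:*

*(a) $\varepsilon_t$ induces an isomorphism $K_*(\mathcal{NO}_X)\cong K_*(\mathcal{NO}_{X^t})$.*

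*(b) If $A$ is separable and nuclear, then $\varepsilon_t$ is a KK-equivalence.*

Part (a) is the main theorem of Fletcher, Gillaspy and Sims [FGS]. Their theorem also asserts a KK-equivalence "if $A$ satisfies the UCT and each $X_n$ is countably generated". They deduce this from [F, Corollary 5.21], whose UCT argument is for separable nuclear $A$. With that reading, (b) contains their assertion and removes the UCT hypothesis. If "satisfies the UCT" is instead read as allowing non-nuclear algebras, the assertion is false, as Theorem B in the appendix shows.

### Previous proofs

The proof in [FGS] follows Elliott's method for noncommutative tori. It first identifies the fibres of the Nica–Toeplitz and Cuntz–Nica–Pimsner algebras of $X$. It then uses Fletcher's iteration theorem [F, §5] to write $\mathcal{NO}_X$ as a $k$-fold iterated Cuntz–Pimsner algebra. Finally it inducts, using Pimsner's exact sequence, a naturality theorem for that sequence, and the Five Lemma. This is the only earlier proof I know of the theorem in this generality.

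Related results for homotopies of cocycles are in [KPS, G, MS]. Hossain and Sundar [HS] prove homotopy invariance for the Fock-space algebras of proper product systems over more general semigroups. They assume separability and fullness, and use $E_0$-semigroups, groupoids and the Baum–Connes machinery.

### What is new

We study the single algebra $\ker\varepsilon_t$ instead of comparing two exact sequences. A short matrix calculation (Lemma 1) builds this kernel from the contractible algebra $I$ by operations that preserve vanishing of K-theory. The proof therefore needs no iteration theorem, Nica–Toeplitz algebra, Pimsner sequence, naturality theorem or Five Lemma. It uses no result of [FGS] or [F].

The idea behind Lemma 1 is Takai duality for the gauge action, which is used for twisted $k$-graphs in [KPS, G]. Decompositions of this kind were obtained by Schafhauser [Sc] for $k=1$, and by Albandik and Meyer [AM] for full modules over Ore monoids. Theorem A does not assume fullness. We prove the decomposition we need directly, including the duality.

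## 2. Results used

The proof of (a) quotes the following facts.

**(F1)** For regular $X$, the algebra $\mathcal{NO}_X$ is universal for covariant representations, and the universal representation is isometric [SY, Theorem 4.1, Proposition 5.1, Corollary 5.2].

Here a *representation* is a multiplicative, fibrewise linear map $\psi$ from $X$ to a C\*-algebra, with $\psi|_B$ a \*-homomorphism and $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ for $x,y\in X_p$. It is *covariant* if $\psi^{(p)}\circ\phi_p=\psi|_B$ for all $p$, where $\psi^{(p)}(\Theta_{x,y})=\psi(x)\psi(y)^*$.

We may thus regard each $X_p$ as a closed subspace of $\mathcal{NO}_X$. Covariance gives $B\subseteq[X_pX_p^*]$. Universality gives the gauge action of $\mathbb T^k$, with $\gamma_z(x)=z^px$ for $x\in X_p$.

**(F2)** K-theory is homotopy invariant, commutes with inductive limits, and has six-term exact sequences for extensions [B]. It is Morita invariant, with no separability assumption [E].

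**(F3)** If $K_*(C)=0$, then $K_*(C\rtimes\mathbb Z)=0$ for every action of $\mathbb Z$. This is immediate from the Pimsner–Voiculescu sequence [B, Theorem 10.2.1].

## 3. A matrix lemma

Let $\mathbb K=\mathcal K(\ell^2(\mathbb Z^k))$, with matrix units $e_{m,n}$. Let $\lambda_m$ be the unitary given by $\lambda_m\delta_n=\delta_{m+n}$.

**Lemma 1.** *Let $D$ be a C\*-algebra generated by closed subspaces $E_p$ $(p\in\mathbb N^k)$, where $E_0$ is a C\*-subalgebra and*
$$[E_pE_q]=E_{p+q},\qquad E_p^*E_p\subseteq E_0\subseteq[E_pE_p^*].\tag{1}$$
*Suppose that $\mathbb T^k$ acts on $D$ with $\gamma_z(x)=z^px$ for $x\in E_p$. Then*
$$D\otimes\mathbb K\cong C\rtimes\mathbb Z^k,$$
*where $C$ is the closure of an increasing sequence of C\*-algebras, each Morita equivalent to $E_0$. In particular, $K_*(E_0)=0$ implies $K_*(D)=0$.*

*Proof.* In $D\otimes\mathbb K$, consider the column $F=[E_p\otimes e_{p,0}:p\in\mathbb N^k]$. By (1), we have $[F^*F]=E_0\otimes e_{0,0}$ and $FF^*F\subseteq F$. So $F$ is a Morita equivalence between $E_0$ and the C\*-algebra
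$$L=[FF^*]=[E_pE_q^*\otimes e_{p,q}:p,q\in\mathbb N^k].$$

Put $\alpha_m=\operatorname{Ad}(1\otimes\lambda_m)$. For $r\in\mathbb N^k$, (1) gives
$$E_pE_q^*\subseteq[E_pE_0E_q^*]\subseteq[E_{p+r}E_{q+r}^*],$$
so $\alpha_r(L)\subseteq L$. Hence the algebras $L_n=\alpha_{-(n,\dots,n)}(L)$ increase, and every translate $\alpha_m(L)$ lies in one of them. Therefore $C=\overline{\bigcup_nL_n}$ is $\alpha$-invariant. The inclusion of $C$ and the unitaries $1\otimes\lambda_m$ induce a homomorphism
$$\rho\colon C\rtimes_\alpha\mathbb Z^k\to D\otimes\mathbb K.$$

*Surjectivity.* Since $E_p\otimes e_{p,0}\subseteq L$, the range of $\rho$ contains
$$(1\otimes\lambda_{m-p})(E_p\otimes e_{p,0})(1\otimes\lambda_{-n})=E_p\otimes e_{m,n}$$
for all $p,m,n$. These spaces generate $D\otimes\mathbb K$.

*Injectivity.* Let $V_z\delta_n=z^n\delta_n$. The action $\beta_z=\gamma_z^{-1}\otimes\operatorname{Ad}V_z$ fixes $F$ pointwise and multiplies $1\otimes\lambda_m$ by $z^m$. So it fixes $C$ pointwise, and $\rho$ intertwines the dual action $\hat\alpha$ with $\beta$. If $\rho(a)=0$, then $\rho$ annihilates $\int_{\mathbb T^k}\hat\alpha_z(a^*a)\,dz$. This integral lies in $C$, where $\rho$ is injective. So the integral vanishes, and $a=0$.

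Finally, if $K_*(E_0)=0$, then $K_*(C)=0$ by (F2). Applying (F3) $k$ times gives $K_*(D)=0$. ∎

## 4. Proof of Theorem A

The ideal $I$ is the closed span of the products $fb$ with $b\in B$, $f\in C[0,1]$ and $f(t)=0$. So nondegeneracy and the identity $fx=xf$ give
$$E_p:=[IX_p]=[X_pI].\tag{2}$$

**Step 1: the fibre is regular.** By (2), both $E_pX_q$ and $X_pE_q$ lie in $E_{p+q}$. So the multiplication and the product-system identities descend to $X_p^t=X_p/E_p$. The canonical homomorphism $\mathcal L(X_p)\to\mathcal L(X_p^t)$ sends $\Theta_{x,y}$ to $\Theta_{x^t,y^t}$ and $\phi_p(b)$ to $\phi_p^t(b(t))$. Thus $A$ acts by compact operators.

Suppose $\phi_p^t(a)=0$. View $a$ as a constant function and put $T=\phi_p(a)$, so that $TX_p\subseteq E_p$. The functions $f_n(s)=\max(0,1-n|s-t|)$ satisfy $f_nb\to0$ for $b\in I$, and hence $f_nx\to0$ for $x\in E_p$. So $f_nT\Theta_{x,y}=\Theta_{f_nTx,y}\to0$ for all $x,y\in X_p$. Since $T^*$ is compact and $\phi_p$ is isometric,
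$$\|a\|^2=\|f_naa^*\|=\|f_nTT^*\|\longrightarrow0.$$
Thus $\phi_p^t$ is injective.

**Step 2: the kernel is generated by the $E_p$.** By (2), representations of $X^t$ are the same as representations of $X$ that vanish on $I$. This correspondence preserves covariance in both directions, by the formulas for $\Theta_{x,y}$ and $\phi_p(b)$ in Step 1. By (F1), we get an exact sequence
$$0\longrightarrow J\longrightarrow\mathcal{NO}_X\xrightarrow{\ \varepsilon_t\ }\mathcal{NO}_{X^t}\longrightarrow0,\tag{3}$$
where $J$ is the ideal generated by $I$.

Let $D$ be the C\*-subalgebra generated by the $E_p$, so that $I\subseteq D\subseteq J$. By (2), we have $D=[ID]$, and therefore
$$X_pD\subseteq[E_pD]\subseteq D,\qquad X_p^*D\subseteq[E_p^*D]\subseteq D.$$
So $D$ is a self-adjoint left ideal, hence an ideal, and $D=J$.

**Step 3: proof of (a).** The gauge action restricts to $J$. The spaces $E_p$ satisfy (1) with $E_0=I$, because by (2)
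$$[E_pE_q]=[X_pX_qI]=E_{p+q},\qquad E_p^*E_p\subseteq I=[IBI]\subseteq[IX_pX_p^*I]=[E_pE_p^*].$$
The algebra $I$ is contractible, through the endomorphisms
$$(h_rb)(s)=b(t+r(s-t)),\qquad 0\le r\le1.$$
Lemma 1 gives $K_*(J)=0$, and the six-term sequence of (3) proves (a).

**Step 4: proof of (b).** Let $A$ be separable and nuclear. Then $\phi_p(B)$ lies in the closed span of countably many operators $\Theta_{x_i,y_i}$, and the $x_i$ generate $X_p=[BX_p]$. So all algebras in (3) are separable.

We use the following standard facts [B, §§15.8, 22.3, 23.1]. The class of separable nuclear algebras and its bootstrap subclass $\mathcal N$ are both closed under Morita equivalence of separable algebras, countable inductive limits, and crossed products by $\mathbb Z$. The class $\mathcal N$ contains all separable nuclear contractible algebras, and its members satisfy the UCT.

Since $I\in\mathcal N$, Lemma 1 gives $J\in\mathcal N$. As $K_*(J)=0$, the UCT gives $KK(J,J)=0$.

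Lemma 1, applied to the spaces $X_p^t$, also shows that $\mathcal{NO}_{X^t}$ is nuclear. By the Choi–Effros lifting theorem, (3) is semisplit, so it induces six-term sequences in KK-theory [B, Theorem 19.5.7]. Hence
$$(\varepsilon_t)_*\colon KK(Y,\mathcal{NO}_X)\to KK(Y,\mathcal{NO}_{X^t})$$
is bijective for every separable $Y$. That is, $\varepsilon_t$ is a KK-equivalence. ∎

## Appendix. The KK-statement fails without nuclearity

This appendix is not used in the proof of Theorem A. It explains why the UCT clause in [FGS] cannot be read as covering non-nuclear algebras.

**Theorem B.** *There are a separable contractible C\*-algebra $A$ and a regular homotopy $X$ over $\mathbb N$, with coefficient algebra $C([0,1],A)$ and countably generated fibres, such that $\mathcal{NO}_{X^0}$ and $\mathcal{NO}_{X^1}$ are not KK-equivalent.*

Such an $A$ is KK-equivalent to $0$, so the UCT sequence holds for it. Our use of Kazhdan projections follows ideas of Skandalis [Sk], Wassermann [W], and Higson, Lafforgue and Skandalis [HLS]. The comparison of an inductive limit with its telescope is as in Meyer and Nest [MN, §2].

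Unadorned tensor products are minimal. Let $\Gamma=SL_3(\mathbb Z)$, let $P=C^*(\Gamma)$, and let $u\colon\Gamma\to P$ be the canonical representation. We use two consequences of property (T).

- There is a projection in $P$ that acts, in every unitary representation, as the projection onto the invariant vectors [AW]. For a unitary representation $v$ of $\Gamma$ in a unital C\*-algebra, we write $e(v)$ for the image of this projection.
- If $v$ is a unitary representation on $H$ and $B(H)$ has an $\operatorname{Ad}v$-invariant state, then $v$ has a nonzero finite-dimensional subrepresentation [BV].

### Step 1: a projection killed by an inclusion

Since $\Gamma$ is infinite and residually finite, we can choose pairwise inequivalent irreducible representations $\pi_j\colon\Gamma\to M_{d_j}$ for $j\ge1$. Let $R\subseteq\prod_jM_{d_j}$ be generated by $\pi=(\pi_j)_j$ and $\bigoplus_jM_{d_j}$. Put $Q=R/\bigoplus_jM_{d_j}$, let $v$ be the image of $\pi$ in $Q$, and set
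$$q=e(v\otimes u)\in Q\otimes_{\max}P.$$

**(i)** *There is a homomorphism $\theta$ from $Q\otimes_{\max}P$ to a unital stably finite algebra $W$ with $\theta(q)\ne0$.*

Take $W=\prod_j(M_{d_j}\otimes M_{d_j})/\bigoplus_j(M_{d_j}\otimes M_{d_j})$. Let $Q$ act in the first factors, and let $P$ act in the second through the conjugate representations $\bar\pi_j$. Then $\theta(q)$ is represented by the rank-one projections $e(\pi_j\otimes\bar\pi_j)$.

**(ii)** *There is a unital inclusion $Q\subseteq N$, with $N$ separable, such that $e(v\otimes u)=0$ in $N\otimes_{\max}P$. Consequently $e(v\otimes u)=0$ also in $Q\otimes P\subseteq N\otimes P$.*

Represent $Q$ faithfully and unitally on $H$. If $\sigma$ is a finite-dimensional irreducible representation, Schur's lemma gives $e(\pi_j\otimes\bar\sigma)=0$ for all but at most one $j$. So $e(v\otimes\bar\sigma)=0$. Thus $v$ has no nonzero finite-dimensional subrepresentation, and $B(H)$ has no $\operatorname{Ad}v$-invariant state.

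For each separable $N$ with $Q\subseteq N\subseteq B(H)$, consider the states of $B(H)$ whose restrictions to $N$ are invariant. These weak\* compact sets are directed downwards and have empty intersection, so one of them is empty. Since states extend, the corresponding $N$ has no invariant state. If $e(v\otimes u)$ were nonzero in $N\otimes_{\max}P$, a unit vector in its range in a faithful representation would define such a state. This proves (ii).

### Step 2: a discontinuous functor

Define $G(D)=(D\otimes_{\max}P)\otimes P$. This functor preserves split exact sequences and commutes with tensoring by nuclear algebras. Hence $K_*\circ G$ is split exact, stable and homotopy invariant on separable algebras. By Higson's theorem [H], every such functor takes KK-equivalences to isomorphisms.

Inside $R\otimes N$, put
$$D_n=R\otimes Q+\bigoplus_{j\le n}M_{d_j}\otimes N\quad(n\ge1),\qquad D_\infty=\overline{\textstyle\bigcup_nD_n}.$$
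For $1\le n\le\infty$, define
$$w_n=e\big((1\otimes v)\otimes u\otimes1\big)\;e\big((\pi\otimes1)\otimes1\otimes u\big)\in G(D_n).$$
The two representations commute, so $w_n$ is a projection. It is the image of $w_1$. We claim that
$$\text{$w_n$ has nonzero class in $K_0(G(D_n))$ for $n<\infty$,}\qquad w_\infty=0.\tag{4}$$

For finite $n$, choose $j>n$. The $j$th coordinate maps $D_n$ into $M_{d_j}\otimes Q$. Applying $\theta$, and applying $\bar\pi_j$ to the last copy of $P$, gives a homomorphism $G(D_n)\to W\otimes M_{d_j}\otimes M_{d_j}$. It sends $w_n$ to $\theta(q)\otimes e(\pi_j\otimes\bar\pi_j)$. This is a nonzero projection in a unital stably finite algebra, so its $K_0$-class is nonzero.

For $n=\infty$, consider the homomorphism
$$\eta\colon R\to D_\infty\otimes_{\max}P,\qquad \eta(r)=\big((r\otimes1)\otimes1\big)\,e\big((1\otimes v)\otimes u\big).$$
Let $1_j$ be the unit of $M_{d_j}$. The map $N\to D_\infty$, $y\mapsto1_j\otimes y$, induces a homomorphism that sends $e(v\otimes u)\in N\otimes_{\max}P$ to $\eta(1_j)$. So $\eta(1_j)=0$ for all $j$ by (ii), and $\eta$ descends to a homomorphism $\bar\eta$ on $Q$. Using (ii) again, now in $Q\otimes P$, we get
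$$w_\infty=(\eta\otimes\mathrm{id})\big(e(\pi\otimes u)\big)=(\bar\eta\otimes\mathrm{id})\big(e(v\otimes u)\big)=0.$$

### Step 3: a union of contractible algebras that is not KK-equivalent to zero

Let
$$S=C_0((0,\infty),D_\infty),\qquad T=\{f\in S:f(s)\in D_n\text{ whenever }s\le n\}.$$
The ideals $T_n=\{f\in T:f=0\text{ on }[n,\infty)\}$ have dense union in $T$. Since $G$ preserves inclusions of ideals, $K_1(G(T))=\varinjlim K_1(G(T_n))$.

We have $T_1=C_0((0,1),D_1)$. Let $\xi\in K_1(G(T_1))$ correspond to the class of $w_1$ under Bott periodicity. Since $T_n\subseteq C_0((0,\infty),D_n)$, (4) shows that $\xi$ has nonzero image in every $K_1(G(T_n))$, and hence in $K_1(G(T))$. By (4) again, its image in $K_1(G(S))$ is zero. So the inclusion $T\to S$ is not a KK-equivalence. By the Puppe sequence [B, Theorem 19.4.3], its mapping cone
$$Z=\{g\in C_0([0,1)\times(0,\infty),D_\infty):g(0,\cdot)\in T\}$$
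is not KK-equivalent to $0$.

Let $Z_n\subseteq Z$ consist of the $D_n$-valued functions. Every $g\in Z$ is the sum of the function $(r,s)\mapsto(1-r)g(0,s)$ and an element of $C_0((0,1)\times(0,\infty),D_\infty)$. Both summands can be approximated in $\bigcup_nZ_n$, by density of $\bigcup_n T_n$ and $\bigcup_n D_n$ respectively. So $Z=\overline{\bigcup_nZ_n}$.

Each $Z_n$ is contractible. Indeed, translate functions to the right in $s$ by $c\in[0,n]$, extending by zero. This deforms $\mathrm{id}_{Z_n}$ to a homomorphism into the subalgebra $C_0([0,1)\times(n,\infty),D_n)\subseteq Z_n$, which is a cone.

### Step 4: the homotopy

The algebra $A=\bigoplus_{n\ge1}Z_n$ is separable and contractible. Choose a path of endomorphisms $h_r$ of $A$ with $h_0=0$ and $h_1=\mathrm{id}$. Let $\tau(z_1,z_2,\dots)=(0,z_1,z_2,\dots)$, and define $\varphi_t\colon A\to M_2(A)$ by
$$\varphi_t=\operatorname{diag}\big(h_{\min(1,2-2t)},\ \tau\circ h_{\min(1,2t)}\big).$$
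Each $\varphi_t$ is injective. Together they define an injective $C[0,1]$-linear homomorphism $\varphi\colon B\to M_2(B)=\mathcal K(B^2)$, where $B=C([0,1],A)$.

Put $X_1=[\varphi(B)B^2]$. The left action through $\varphi$ is nondegenerate and faithful. It is compact because $B=[BBB]$ and $\varphi(a)\Theta_{x,y}\varphi(b)^*=\Theta_{\varphi(a)x,\varphi(b)y}$. These properties pass to tensor powers [L, Chapter 4]. So $X_p=X_1^{\otimes p}$ defines a regular homotopy with separable fibres.

At $t=0$ we get the identity correspondence over $A$. Thus $\mathcal{NO}_{X^0}\cong A\otimes C(\mathbb T)$, which is contractible.

At $t=1$ we get the correspondence $[\tau(A)A]=\bigoplus_n[Z_nZ_{n+1}]$. Represent it in $Z\otimes\mathcal K(\ell^2)$ by sending
$$z\in Z_n\subseteq A\ \text{ to }\ z\otimes e_{n,n},\qquad x\in[Z_nZ_{n+1}]\ \text{ to }\ x\otimes e_{n,n+1}.$$
This representation is covariant, since $xy^*$ acts as $\Theta_{x,y}$ for $x,y\in Z_n$. It is injective on $A$, and diagonal unitaries implement a gauge action. By the gauge-invariant uniqueness theorem [K, Theorem 6.4], it induces an injection on $\mathcal{NO}_{X^1}$.

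The image contains $[Z_mZ_lZ_n]\otimes e_{m,n}$ for all $l\ge m,n$. It therefore equals $[Z_mZZ_n\otimes e_{m,n}:m,n\ge1]$, which is a full hereditary subalgebra of $Z\otimes\mathcal K(\ell^2)$. So $\mathcal{NO}_{X^1}$ is KK-equivalent to $Z$, and hence not to $0$. ∎

## References

[AW] C. Akemann and M. Walter, *Unbounded negative definite functions*, Canad. J. Math. 33 (1981).

[AM] S. Albandik and R. Meyer, *Product systems over Ore monoids*, Doc. Math. 20 (2015); arXiv:1502.07768.

[BV] M. Bekka and A. Valette, *Kazhdan's property (T) and amenable representations*, Math. Z. 212 (1993).

[B] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[E] R. Exel, *A Fredholm operator approach to Morita equivalence*, K-Theory 7 (1993).

[F] J. Fletcher, *Iterating the Cuntz–Nica–Pimsner construction for compactly aligned product systems*, New York J. Math. 24 (2018), 739–814.

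[FGS] J. Fletcher, E. Gillaspy and A. Sims, *Homotopy of product systems and K-theory of Cuntz–Nica–Pimsner algebras*, arXiv:1911.00959.

[G] E. Gillaspy, *K-theory and homotopies of 2-cocycles on higher-rank graphs*, Pacific J. Math. 278 (2015).

[H] N. Higson, *A characterization of KK-theory*, Pacific J. Math. 126 (1987).

[HLS] N. Higson, V. Lafforgue and G. Skandalis, *Counterexamples to the Baum–Connes conjecture*, Geom. Funct. Anal. 12 (2002).

[HS] M. A. Hossain and S. Sundar, *Reduced C\*-algebras of product systems: an $E_0$-semigroup and a groupoid perspective*, arXiv:2507.20319.

[K] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004).

[KPS] A. Kumjian, D. Pask and A. Sims, *On the K-theory of twisted higher-rank-graph C\*-algebras*, J. Math. Anal. Appl. 401 (2013).

[L] E. C. Lance, *Hilbert C\*-Modules*, Cambridge University Press, 1995.

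[MN] R. Meyer and R. Nest, *The Baum–Connes conjecture via localisation of categories*, Topology 45 (2006).

[MS] A. Mundey and A. Sims, *Self-similar groupoid actions on k-graphs, and invariance of K-theory for cocycle homotopies*, arXiv:2411.09939.

[Sc] C. Schafhauser, *Cuntz–Pimsner algebras, crossed products, and K-theory*, J. Funct. Anal. 269 (2015); arXiv:1503.00606.

[SY] A. Sims and T. Yeend, *C\*-algebras associated to product systems of Hilbert bimodules*, J. Operator Theory 64 (2010).

[Sk] G. Skandalis, *Une notion de nucléarité en K-théorie (d'après J. Cuntz)*, K-Theory 1 (1988).

[W] S. Wassermann, *C\*-algebras associated with groups with Kazhdan's property T*, Ann. of Math. 134 (1991).
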